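\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\ra}{\rightarrow}
\newcommand{\reg}{\mathrm{reg}}
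\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Components via nearest point projection]{Components of affine Springer fibers via nearest point projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai proved that the Iwahori affine Springer fiber over $t\gamma_0$, with $\gamma_0$ regular semisimple and topologically nilpotent, has $|W|$ irreducible components up to the action of the centralizer, $W$ being the Weyl group. We give a short geometric proof by projecting the Bruhat-Tits building onto the convex set where $\gamma_0$ is integral. The proof constructs the components. It applies to every integral regular semisimple $\gamma_0$, over every field in which $|W|$ is invertible.
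\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The number of irreducible components of a Springer fiber depends in a delicate way on the nilpotent element. For the affine Springer fibers of Kazhdan and Lusztig \cite{KL88}, Tsai \cite{Ts16} discovered that the dependence on the element disappears once the element is deep enough. The purpose of this article is to explain his theorem by elementary geometry.

Let $\bG$ be a connected split reductive group over a field $k$, with Weyl group $W$. We assume that $\mathrm{char}(k)$ does not divide $|W|$, which is implied by the assumption in \cite{Ts16} (see Appendix \ref{secchar}). Put $F=\bar{k}((t))$, $\CO=\bar{k}[[t]]$, $G=\bG(F)$ and $\Lg=(\Lie\bG)(F)$. All varieties and ind-varieties are reduced, taken over $\bar{k}$, and identified with their $\bar{k}$-points. Let $I\subset G$ be a standard Iwahori subgroup. The affine Springer fiber over $\gamma\in\Lg$ is
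\[\CX_{\gamma}=\{g\in G/I\;|\;\Ad(g^{-1})\gamma\in\Lie I\}.\]
An element of $\Lg$ is {\bf integral} if it is $G$-conjugate into $(\Lie\bG)(\CO)$. In particular, topologically nilpotent elements are integral. We prove

\begin{theorem}\label{main}
Let $\gamma_0\in(\Lie\bG)(k((t)))$ be regular semisimple and integral, and put $\gamma=t\gamma_0$. Then $T:=Z_G(\gamma)$ has exactly $|W|$ orbits on the set of irreducible components of $\CX_{\gamma}$. Each orbit is stable under $\Gal(\bar{k}/k)$.
\end{theorem}

For topologically nilpotent $\gamma_0$, and characteristic zero or large, this is \cite[Theorem 1.1]{Ts16}. Tsai reduces to a finite field and turns the count into an estimate for a stable orbital integral. He obtains the estimate from DeBacker's homogeneity theorem \cite{De02}, Bezrukavnikov's dimension formula \cite{Be96} and a computation of nilpotent orbital integrals. Recently Yun \cite{Yu26} strengthened the theorem, also for integral $\gamma_0$, by describing the $T$-invariant top cohomology of $\CX_{\gamma}$ as a representation of the affine Weyl group. His tool is a perverse filtration, built from the parabolic Hitchin fibration with the decomposition and support theorems.

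Our argument needs no orbital integrals, no cohomology and no change of the ground field, and it does not use the dimension formula. The points of the building at which $\gamma_0$ is integral form a closed convex set $C$. A point of $\CX_{\gamma}$ gives a point of the building, which we send to the nearest point of $C$. The relative position of the two points cuts $\CX_{\gamma}$ into pieces, each of which maps to a parahoric affine Springer fiber over $\gamma_0$. The main observation (Lemma \ref{key}) is that {\it uniqueness of the nearest point forces the equations of the fibers to be transversal}. The dimension of a fiber is then a count of roots. It equals the number of positive roots for exactly one relative position in each Weyl chamber, and these $|W|$ positions give the $|W|$ orbits. For $\mathrm{SL}_2$, the set $C$ is a subtree and $\CX_{\gamma}$ is the set of edges that meet it. The two orbits come from the edges that leave $C$ at the two kinds of vertices.

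The closest earlier construction is that of Boixeda Alvarez \cite[\S2]{BA19}, for a constant regular semisimple $\gamma_0\in(\Lie\bG)(\mathbb{C})$. Following Goresky, Kottwitz and MacPherson \cite{GKM06}, he obtains components as closures of affine space bundles over Hessenberg varieties, indexed by the alcoves of the fundamental box. Our $|W|$ relative positions come from the same box, and we use the same method in Section \ref{secirr}. Lusztig \cite{Lu20} gives another description in the constant case. The idea of stratifying by a nearest point is borrowed from the theory of instability of Kempf and Hesselink \cite{Ke78,He79}.

The article is organized as follows. Sections \ref{secBT} and \ref{secgeom} contain standard material on buildings and on affine Springer fibers. In Section \ref{secproj} we define the pieces, and deduce Theorem \ref{main} from three statements about the fibers. The first two are proved in Section \ref{secdim} and the third in Section \ref{secirr}. Appendix \ref{secchar} lists the classical facts about $\Lie\bG$ that we use.

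\section{A review on Bruhat-Tits theory and convexity}\label{secBT}

Fix a split maximal torus $\bS\subset\bG$ over $k$, with set of roots $\Phi$, and put $N=|\Phi|/2$. For $a\in\Phi$ choose a root homomorphism $j_a:\mathbb{G}_a\ra\bG$ and let $e_a=dj_a(1)$. Let $\CB$ be the reduced building of $G$, and let $\CA=X_*(\bS_{\mathrm{ad}})\otimes\R$ be the apartment of $\bS$, equipped with a $W$-invariant inner product. Recall that
\begin{equation}\label{acute}
|\mu+\nu|^2\ge|\mu|^2+|\nu|^2\quad\text{if $\mu,\nu$ lie in one closed Weyl chamber.}
\end{equation}

An affine root is a function $\alpha=a+n$ on $\CA$ with $a\in\Phi$, $n\in\Z$. We call $a$ its gradient and put $\Lg_{\alpha}=\bar{k}t^ne_a$. For $y\in\CA$ and $r\in\R$, let $\Lg_{y,r}$ be the sum of the $\Lg_{\alpha}$ with $\alpha(y)=r$, together with $t^r(\Lie\bS)(\bar{k})$ if $r\in\Z$. Let $\Lg_{y,\ge r}$ be the completed sum of the $\Lg_{y,r'}$ with $r'\ge r$. The parahoric subgroup $G_{y,\ge0}$ has Lie algebra $\Lg_{y,\ge0}$, and its reductive quotient $\bG_{y,0}$ has Lie algebra $\Lg_{y,0}$. The {\bf reduction} $\bar{X}$ of $X\in\Lg_{y,\ge0}$ is its component in $\Lg_{y,0}$; note that $\bar{X}$ is again an element of $\Lg$. The rule $\Lg_{gy,\ge0}=\Ad(g)\Lg_{y,\ge0}$ attaches a lattice to every point of $\CB$, depending only on its facet. A point $y\in\CA$ is {\bf hyperspecial} if $a(y)\in\Z$ for all $a\in\Phi$. In that case an element of $\bS_{\mathrm{ad}}(F)$ moves $y$ to the origin and identifies $G_{y,\ge0}$ with $\bG(\CO)$.

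Fix a point $x$ in an open alcove of $\CA$ with $I=G_{x,\ge0}$. No root takes an integer value at $x$. We write
\[M:=t^{-1}\Lie I=\Lg_{x,\ge-1},\qquad I_y:=I\cap G_{y,\ge0}\quad(y\in\CA).\]
The image of $I_y$ in $\bG_{y,0}$ is the Borel subgroup $\bB_y$ whose roots are the $\alpha$ with $\alpha(y)=0<\alpha(x)$. For the following see \cite{BT72}, \cite[\S\S2--3]{Ti79}, and \cite[II.2]{BH99} for nearest points.

\begin{fact}\label{BT}
(i) Any two facets lie in a common translate $g\CA$. The building is a complete CAT(0) space on which $G$ acts by isometries. In particular $\dist(x,-)$ is convex, and a non-empty closed convex subset has a unique point nearest to $x$.

(ii) Every $I$-orbit in $\CB$ meets $\CA$ in exactly one point $y$. The stabilizer of $y$ in $I$ is $I_y$.

(iii) The facets whose closure contains $y$ form a neighborhood of $y$, and $\Lg_{z,\ge0}\subset\Lg_{y,\ge0}$ for $z$ in such a facet. The alcoves among them correspond to the Borel subgroups $\bB\subset\bG_{y,0}$, the lattice of the alcove being the preimage of $\Lie\bB$ in $\Lg_{y,\ge0}$.

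(iv) A product $\prod j_a(c_a)$ over a positive system of roots, with $c_a\in F$, fixes $z\in\CA$ if and only if $v(c_a)+a(z)\ge0$ for all $a$. Here $v$ is the valuation of $F$.
\end{fact}

For $X\in\Lg$ put
\[C(X):=\{z\in\CB\;|\;X\in\Lg_{z,\ge0}\}.\]
In each apartment this set is an intersection of half-spaces or empty, so it is convex. It is closed by Fact \ref{BT}(iii). It is a union of closed alcoves by the same fact, since every element of $\Lg_{y,0}$ lies in a Borel subalgebra. It is non-empty if $X$ is integral.

In characteristic zero one may take $u=\exp Z$ in the next lemma.

\begin{lemma}\label{exp}
Let $Z=\sum c_ae_a$, with $c_a\in F$ and $a$ running over a positive system. There is $u\in G$ such that

(i) $\Ad(u)X=X$ for every $X\in\Lg$ with $[X,Z]=0$;

(ii) $u$ fixes a point $z\in\CA$ if and only if $Z\in\Lg_{z,\ge0}$.
\end{lemma}

\begin{proof}
Take $u=\phi(Z)$, where $\phi$ is a Springer isomorphism (Fact \ref{Lie}(ii)). Then $u$ and $Z$ have the same centralizer group scheme, which gives (i). Let $\bU$ be the unipotent group of the positive system. The map $\phi$ sends $\Lie\bU$ onto $\bU$, because these are the loci contracted to $0$ and $1$ by a strictly dominant cocharacter. By $\bS$-equivariance, the $a$-th coordinate of $\phi(Z)$ is a $\bar{k}$-linear combination of monomials $c_{a_1}\cdots c_{a_n}$ with $a_1+\dots+a_n=a$, and likewise for $\phi^{-1}$. So $\phi$ and $\phi^{-1}$ preserve the system of inequalities in Fact \ref{BT}(iv). This gives (ii).
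\end{proof}

\section{Geometric preparation}\label{secgeom}

For $\delta\in\Lg$ regular semisimple and $y\in\CA$, let
\[\CX_{y,\delta}=\{g\in G/G_{y,\ge0}\;|\;\Ad(g^{-1})\delta\in\Lg_{y,\ge0}\},\]
so that $\CX_{x,\delta}=\CX_{\delta}$. The only result about affine Springer fibers that we quote is that these are finite-dimensional and locally of finite type, with projective irreducible components (\cite[\S\S2--3]{KL88}, \cite[\S2.5]{Yu16}). The two lemmas of this section are also known, and we recall their proofs from \cite[\S4]{KL88}, \cite{Be96} and \cite[\S3.3]{Ngo10}.

\begin{lemma}\label{equi}
All irreducible components of $\CX_{\delta}$ have the same dimension.
\end{lemma}

\begin{proof}
Let $\CY$ be the union of the components of maximal dimension $d$. Send $g\in\CX_{\delta}$ to the alcove of $C(\delta)$ containing $gx$. The fibers of this map are the orbits of $N_G(I)$, which acts on $\CX_{\delta}$ from the right by automorphisms. Hence $\CY$ is a union of fibers. By convexity any two alcoves of $C(\delta)$ are joined by a gallery in $C(\delta)$. It therefore suffices to show that one cannot leave $\CY$ by passing to an adjacent alcove of $C(\delta)$.

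Let $P\supset I$ be the parahoric subgroup of a codimension one face of the alcove of $x$, and let $f:G/I\ra G/P$ be the associated $\mathbb{P}^1$-bundle. For a component $Y$ of $\CY$, the variety $Y'=f^{-1}f(Y)$ is irreducible. We must show $Y'\cap\CX_{\delta}\subset\CY$. This is clear if $Y'=Y$. Otherwise $\dim Y'=d+1$, and $Y'\cap\CX_{\delta}$ is the zero locus of a section of the line bundle on $Y'$ with fiber $\Lie P/\Lie I$. All its components then have dimension at least $d$.
\end{proof}

From now on $\gamma_0$, $\gamma$ and $T$ are as in Theorem \ref{main}, and $d_0:=\dim\CX_{\gamma_0}$. For hyperspecial $y$, let $\CX^{\reg}_{y,\gamma_0}\subset\CX_{y,\gamma_0}$ be the open subset where the reduction of $\Ad(g^{-1})\gamma_0$ is regular, that is, has a centralizer of dimension $\rank\bG$.

\begin{lemma}\label{base}
We have $\dim\CX_{y,\gamma_0}\le d_0$ for all $y\in\CA$. If $y$ is hyperspecial, then $\CX^{\reg}_{y,\gamma_0}$ is a single $T$-orbit of pure dimension $d_0$, and its complement has dimension less than $d_0$.
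\end{lemma}

\begin{proof}
A conjugate of $I$ inside $G_{y,\ge0}$ gives a surjection $\CX_{\gamma_0}\ra\CX_{y,\gamma_0}$. Its fiber over $g$ is the variety of Borel subgroups whose Lie algebra contains the reduction of $\Ad(g^{-1})\gamma_0$. For hyperspecial $y$ this fiber is finite exactly over $\CX^{\reg}_{y,\gamma_0}$, by Fact \ref{Lie}(iv). With Lemma \ref{equi}, this proves the assertions on dimensions.

To see that there is exactly one orbit, identify $G_{y,\ge0}$ with $\bG(\CO)$ and use Fact \ref{Lie}(iii). The Kostant section gives an element of $(\Lie\bG)(\CO)$ with regular reduction and with the same invariants as $\gamma_0$. It is $G$-conjugate to $\gamma_0$, since torsors under $F$-tori are trivial \cite[X, \S7]{Se79}. So $\CX^{\reg}_{y,\gamma_0}\ne\emptyset$. The transporter between any two such elements is smooth and surjective over $\CO$, and has an $\CO$-point by Hensel's lemma. So $T$ acts transitively.
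\end{proof}

\section{Nearest point projection}\label{secproj}

We say that $X\in\Lg$ has {\bf type} $y\in\CB$ if $y$ is the point of $C(X)$ nearest to $x$. This implies $X\in\Lg_{y,\ge0}$, and beyond that it is a condition on the reduction only.

\begin{lemma}\label{type}
For $y\in\CA$ there is an open subset $\Omega_y\subset\Lg_{y,0}$ such that $X\in\Lg_{y,\ge0}$ has type $y$ if and only if $\bar{X}\in\Omega_y$. If $y$ is hyperspecial, and every Borel subgroup $\bB$ with $\bar{X}\in\Lie\bB$ is opposite to $\bB_y$, then $\bar{X}\in\Omega_y$.
\end{lemma}

\begin{proof}
Call a Borel subgroup of $\bG_{y,0}$ {\it near} if its closed alcove contains a point strictly closer to $x$ than $y$ is. Let $\Omega_y$ be the complement of the union of the $\Lie\bB$ with $\bB$ near. If $\bar{X}\in\Lie\bB$ with $\bB$ near, then $C(X)$ contains the closed alcove of $\bB$, so $X$ does not have type $y$. Conversely, suppose $z\in C(X)$ is closer to $x$ than $y$. By convexity we may move $z$ along the segment towards $y$ until the closure of its facet contains $y$. Any closed alcove of $C(X)$ containing $z$ then gives a near $\bB$ with $\bar{X}\in\Lie\bB$.

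Since $I_y$ fixes $x$ and $y$, the near Borel subgroups form a union of $\bB_y$-orbits in the flag variety of $\bG_{y,0}$. These orbits correspond to the alcoves of $\CA$ at $y$. The Bruhat order is generated by reflecting such an alcove in a wall through $y$ that separates it from $x$, and this moves no point of the alcove away from $x$. So the union is closed. The flag variety being projective, $\Omega_y$ is open.

Finally let $y$ be hyperspecial. A Borel subgroup opposite to $\bB_y$ is $\bB_y$-conjugate to the one whose alcove lies in $y+D$, where $D$ is the Weyl chamber containing $y-x$. By (\ref{acute}) it is not near.
\end{proof}

For $y\in\CA$ define
\[E_y:=\{g\in G/I_y\;|\;\Ad(g^{-1})\gamma_0\text{ lies in }M\text{ and has type }y\}.\]
It is locally closed in $G/I_y$ by Lemma \ref{type}. The two projections are $T$-equivariant morphisms of finite type
\[\CX_{\gamma}\xleftarrow{\;q_y\;}E_y\xrightarrow{\;p_y\;}\CX_{y,\gamma_0}.\]

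\begin{lemma}\label{pieces}
The morphism $q=\bigsqcup q_y:\bigsqcup_{y\in\CA}E_y\ra\CX_{\gamma}$ is bijective and of finite type.
\end{lemma}

\begin{proof}
A coset $gI$ lies in $\CX_{\gamma}$ if and only if $X=\Ad(g^{-1})\gamma_0$ lies in $M$. Replacing $g$ by $gi$ with $i\in I$ replaces the type $z$ of $X$ by $i^{-1}z$. So $q$ is bijective by Fact \ref{BT}(ii).

It remains to see that a subvariety $Y\subset\CX_{\gamma}$ of finite type meets only finitely many $q_y(E_y)$. For $g\in Y\cap q_y(E_y)$ we have $\dist(x,y)=\dist(gx,C(\gamma_0))$. This is bounded, since $Y$ lies in finitely many $I$-orbits. So $y$ lies in one of finitely many facets of $\CA$. Moreover $y$ is determined by its facet, being the point of that facet nearest to $x$.
\end{proof}

For $y\in\CA$ put
\[n(y):=\#\{a\in\Phi\;|\;a(y)\ge\lceil a(x)\rceil\}.\]
For each base $\Delta$ of $\Phi$, let $y_{\Delta}\in\CA$ be the hyperspecial point defined by
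\[a(y_{\Delta})=\lceil a(x)\rceil\quad\text{for all }a\in\Delta.\]
Thus $0<a(y_{\Delta}-x)<1$ for $a\in\Delta$; in other words $y_{\Delta}-x$ lies in the fundamental box of $\Delta$. In particular it lies in the open Weyl chamber of $\Delta$, so the $y_{\Delta}$ are $|W|$ distinct points.

\begin{proposition}\label{three}
(i) Every non-empty fiber of $p_y$ is smooth of pure dimension $n(y)$.

(ii) Suppose $E_y\ne\emptyset$. Then $n(y)\le N$, with equality if and only if $y$ is one of the $y_{\Delta}$.

(iii) If $y=y_{\Delta}$, the fibers of $p_y$ over $\CX^{\reg}_{y,\gamma_0}$ are non-empty and irreducible.
\end{proposition}

We prove the proposition in the next two sections, and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{three} with Lemma \ref{base}. Away from the preimages of the $\CX^{\reg}_{y_{\Delta},\gamma_0}$, the space $\bigsqcup E_y$ has dimension less than $d_0+N$. Each irreducible component of $\CX^{\reg}_{y_{\Delta},\gamma_0}$ has dimension $d_0$, and the fibers over it are irreducible of dimension $N$. Its preimage therefore has dimension $d_0+N$, and exactly one component of that dimension. By Lemma \ref{pieces}, $q$ induces a bijection on components of maximal dimension. By Lemma \ref{equi}, every component of $\CX_{\gamma}$ has maximal dimension. Writing $\Irr$ for the set of irreducible components, we obtain a $T$-equivariant bijection
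\begin{equation}\label{bij}
\Irr(\CX_{\gamma})\;\cong\;\bigsqcup_{\Delta}\Irr(\CX^{\reg}_{y_{\Delta},\gamma_0}).
\end{equation}
By Lemma \ref{base}, each of the $|W|$ sets on the right is a single $T$-orbit.

The orbit indexed by $\Delta$ consists of the components whose general point lies in $q(E_{y_{\Delta}})$. The group $\Gal(\bar{k}/k)$ acts on $F$ through the coefficients. Hence it acts compatibly on $G$, on $\Lg$ and, by isometries, on $\CB$. It fixes $\gamma_0$ and every point of $\CA$, and so it preserves each $q(E_y)$. Thus it preserves each orbit.
\end{proof}

\begin{remark}
The proof also gives $\dim\CX_{t\gamma_0}=\dim\CX_{\gamma_0}+N$, in agreement with \cite{Be96}. An explicit construction of the orbits, such as (\ref{bij}), was anticipated in \cite[\S8]{Ts16}.
\end{remark}

\section{Dimension of the fibers}\label{secdim}

The following transversality statement is the heart of the proof.

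\begin{lemma}\label{key}
Let $y\in\CA$ and $\bar{X}\in\Omega_y$. For every $r\ge0$ we have
\[\Lg_{y,r}=[\bar{X},\Lg_{y,r}]+(\Lg_{y,r}\cap M).\]
\end{lemma}

\begin{proof}
Extend a non-degenerate invariant form on $\Lie\bG$ to $\Lg$, and take the coefficient of $t^{-1}$. This puts $\Lg_{\alpha}$ in duality with $\Lg_{-\alpha-1}$, and $\Lg_{y,r}$ in duality with $\Lg_{y,-r-1}$. Let $Z\in\Lg_{y,-r-1}$ annihilate the right-hand side. We show that $Z=0$.

Annihilating the first summand means $[\bar{X},Z]=0$. The second summand contains the torus part of $\Lg_{y,r}$, and all $\Lg_{\alpha}\subset\Lg_{y,r}$ with $\alpha(x)>-1$. Hence $Z$ lies in the sum of the $\Lg_{\beta}$ with
\[\beta(y)=-r-1\quad\text{and}\quad\beta(x)>0.\]
The gradients of these $\beta$ are positive on $x-y$, so they lie in a positive system. As $Z\in\Lg_{x,\ge0}$, the element $u$ of Lemma \ref{exp} fixes both $x$ and $\bar{X}$. It therefore fixes the unique point of $C(\bar{X})$ nearest to $x$. That point is $y$, by Lemma \ref{type} applied to $\bar{X}\in\Lg_{y,\ge0}$ itself. Lemma \ref{exp}(ii) now gives $Z\in\Lg_{y,\ge0}\cap\Lg_{y,-r-1}=0$.
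\end{proof}

\begin{proof}[Proof of Proposition \ref{three}(i)]
Let $h\in G$ represent a point of $\CX_{y,\gamma_0}$, and put $X=\Ad(h^{-1})\gamma_0\in\Lg_{y,\ge0}$. The fiber of $p_y$ over this point is isomorphic to
\begin{equation}\label{fiber}
\{g\in G_{y,\ge0}/I_y\;|\;\Ad(g^{-1})X\in M,\;\;\overline{\Ad(g^{-1})X}\in\Omega_y\}.
\end{equation}
The variety $G_{y,\ge0}/I_y$ is smooth, with tangent space $\Lg_{y,\ge0}/(\Lg_{y,\ge0}\cap\Lie I)$. The second condition in (\ref{fiber}) is open. The first is the vanishing of a section of the homogeneous vector bundle with fiber $\Lg_{y,\ge0}/(\Lg_{y,\ge0}\cap M)$. At a point $g$ of (\ref{fiber}), the derivative of this section is
\[\frac{\Lg_{y,\ge0}}{\Lg_{y,\ge0}\cap\Lie I}\longrightarrow\frac{\Lg_{y,\ge0}}{\Lg_{y,\ge0}\cap M},\qquad Y\mapsto[\Ad(g^{-1})X,Y].\]
This map respects the finite filtrations induced by the $\Lg_{y,\ge r}$, and it is surjective on the graded pieces by Lemma \ref{key}. So it is surjective, and (\ref{fiber}) is smooth at $g$ of dimension
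\[\dim\frac{\Lg_{y,\ge0}\cap M}{\Lg_{y,\ge0}\cap\Lie I}=\#\{\alpha\;|\;-1<\alpha(x)<0\le\alpha(y)\}.\]
The affine roots with $-1<\alpha(x)<0$ are the $a-\lceil a(x)\rceil$ with $a\in\Phi$, so this number is $n(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}(ii)]
Every root counted by $n(y)$ is positive on $y-x$, so $n(y)\le N$. If $y=y_{\Delta}$ and $a$ is positive for $\Delta$, then $a(y)$ is an integer larger than $a(x)$. So $n(y_{\Delta})=N$.

Conversely, suppose that $n(y)=N$ and that some $X\in M$ has type $y$. The roots counted by $n(y)$ then form a positive system. Let $\Delta$ be its base and $z=y_{\Delta}$. For $a\in\Delta$ we have $a(x)<a(z)\le a(y)$, so $z-x$ and $y-z$ are dominant. We claim that
\[\Lg_{y,\ge0}\cap M\subset\Lg_{z,\ge0}.\]
This is clear for the torus part. Let $\alpha$ satisfy $\alpha(y)\ge0$ and $\alpha(x)>-1$. If its gradient is negative, then $\alpha(z)\ge\alpha(y)\ge0$. If its gradient is positive, then $\alpha(z)$ is an integer larger than $\alpha(x)$, so again $\alpha(z)\ge0$. This proves the claim, and hence $z\in C(X)$. By (\ref{acute}) we have $|y-x|^2\ge|y-z|^2+|z-x|^2$. Since $y$ is the point of $C(X)$ nearest to $x$, it follows that $y=z$.
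\end{proof}

\section{Irreducibility of the fibers}\label{secirr}

We begin over the residue field. Over $\mathbb{C}$ the irreducibility in the next lemma is known \cite{Pr18,AFZ20}. Our proof uses the usual device of intersecting with Schubert cells.

\begin{lemma}\label{Hess}
Let $\bB_0\subset\bG$ be a Borel subgroup. Let $H\subset\Lie\bG$ be a $\bB_0$-stable subspace containing $\Lie\bB_0$ and the root spaces of the negatives of the simple roots. For regular $\bar{X}\in\Lie\bG$, the Hessenberg variety
\[\CH=\{g\in\bG/\bB_0\;|\;\Ad(g^{-1})\bar{X}\in H\}\]
is non-empty and irreducible. For general $g\in\CH$, the group $g\bB_0g^{-1}$ is opposite to every Borel subgroup $\bB$ with $\bar{X}\in\Lie\bB$.
\end{lemma}

\begin{proof}
We may assume that $\bG$ is adjoint. The variety $\CH$ is non-empty because $\bar{X}$ lies in a Borel subalgebra. It is locally defined by $\dim\bG-\dim H$ equations, so each of its components has dimension at least $d:=\dim H-\dim\bB_0$.

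Fix one of the finitely many $\bB$ with $\bar{X}\in\Lie\bB$, and let $\Ln$ be the Lie algebra of its unipotent radical. By Fact \ref{Lie}(v), $Z_{\bG}(\bar{X})$ is a connected subgroup of $\bB$, of dimension $\rank\bG$. Hence the orbit map $b\mapsto\Ad(b^{-1})\bar{X}$ is a flat map from $\bB$ onto an open subset of $\bar{X}+\Ln$, with irreducible fibers of dimension $\rank\bG$.

Let $g\in\CH$, and put $\bB'=g\bB_0g^{-1}$, $\Lb'=\Lie\bB'$ and $H'=\Ad(g)H$. The set $\{b\in\bB\;|\;bg\in\CH\}$ is the preimage of the affine space $\bar{X}+(\Ln\cap H')$ under the orbit map. So it is irreducible of dimension $\rank\bG+\dim(\Ln\cap H')$. Dividing by $\bB\cap\bB'$, we find that $\CH$ meets the $\bB$-orbit of $g$ in an irreducible variety of dimension
\[\dim(\Ln\cap H')-\dim(\Ln\cap\Lb')\le\dim H'/\Lb'=d.\]
Equality forces $H'\subset\Ln+\Lb'$. With respect to a maximal torus of $\bB\cap\bB'$, the negatives of the simple roots of $\bB'$ are then roots of $\bB$, so $\bB'$ is opposite to $\bB$. Thus every component of $\CH$ meets the open $\bB$-orbit. As $\CH$ meets that orbit in an irreducible set, both assertions follow.
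\end{proof}

It remains to lift from $\bar{k}$ to $\CO$, one power of $t$ at a time, as in \cite{GKM06}.

\begin{proof}[Proof of Proposition \ref{three}(iii)]
Let $y=y_{\Delta}$, and consider (\ref{fiber}) with $\bar{X}$ regular. For an integer $m\ge1$ let $G_{y,\ge m}$ be the $m$-th congruence subgroup of $G_{y,\ge0}\cong\bG(\CO)$, and put
\[V_m=\{g\in G_{y,\ge0}/G_{y,\ge m}\;|\;\Ad(g^{-1})X\in M+\Lg_{y,\ge m},\;\;\overline{\Ad(g^{-1})X}\in\Omega_y\}.\]
For large $m$ we have $G_{y,\ge m}\subset I_y$ and $\Lg_{y,\ge m}\subset M$, so that $V_m$ maps onto (\ref{fiber}). It suffices to show that every $V_m$ is non-empty and irreducible.

The simple roots of $\bB_y$ are the $-a$ with $a\in\Delta$, and $a(y-x)<1$ for these $a$. Hence $H=\Lg_{y,0}\cap M$ satisfies the hypothesis of Lemma \ref{Hess} for $\bB_y\subset\bG_{y,0}$. Now $V_1$ is open in the preimage of $\CH$ in $\bG_{y,0}$, and this preimage is irreducible. The last assertions of Lemmas \ref{Hess} and \ref{type} show that $V_1$ is non-empty.

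The lifts of $g\in V_m$ to $G_{y,\ge0}/G_{y,\ge m+1}$ form a torsor under the vector group $\Lg_{y,m}$, locally trivial over $V_m$. A lift $\tilde{g}$ lies in $V_{m+1}$ if and only if $X'=\Ad(\tilde{g}^{-1})X$ has class zero in
\[(M+\Lg_{y,\ge m})/(M+\Lg_{y,\ge m+1})=\Lg_{y,m}/(\Lg_{y,m}\cap M).\]
Changing the lift by $Y\in\Lg_{y,m}$ adds $[\overline{X'},Y]$ to this class. So the condition is an affine-linear equation in $Y$, and its linear part is surjective by Lemma \ref{key}. Therefore $V_{m+1}\ra V_m$ is a bundle of affine spaces, and we conclude by induction.
\end{proof}

This completes the proof of Proposition \ref{three} and of Theorem \ref{main}.

\appendix
\section{Assumption on the characteristic}\label{secchar}

The hypotheses of \cite[Appendix A]{Ts16} imply, as is noted there, that $\mathrm{char}(k)$ does not divide $|W|$. This in turn implies that $\mathrm{char}(k)$ is zero or very good for $\bG$. We have used the following classical consequences over $\bar{k}$. Here $\chi:\Lie\bG\ra\Lc$ is the adjoint quotient, and $R\subset\Lie\bG$ is the open set of regular elements.

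\begin{fact}\label{Lie}
(i) $\Lie\bG$ is the direct sum of its center and $\Lie\bG_{\mathrm{ad}}$, and it carries a non-degenerate invariant symmetric bilinear form \cite[I.5]{SS70}.

(ii) There is a $\bG$-equivariant isomorphism $\phi$, called a Springer isomorphism, from the variety of nilpotent elements of $\Lie\bG$ to the variety of unipotent elements of $\bG$ (\cite[III.3]{SS70}, \cite[\S9]{BR85}).

(iii) The map $\chi$ has a section with values in $R$, the Kostant section. The map $\bG\times R\ra R\times_{\Lc}R$ given by $(g,X)\mapsto(\Ad(g)X,X)$ is smooth and surjective \cite[\S3]{Ri17}.

(iv) An element of $\Lie\bG$ is regular if and only if it lies in the Lie algebras of only finitely many Borel subgroups (see \cite{Ja04}).

(v) If $X\in R$, then $Z_{\bG}(X)/Z(\bG)$ is connected. Hence, by (iv), $Z_{\bG}(X)$ lies in every Borel subgroup $\bB$ with $X\in\Lie\bB$.
\end{fact}

For (v), recall that the centralizer of the semisimple part of $X$ is a Levi subgroup $\bL$, and that $Z(\bL)/Z(\bG)$ is a torus. The nilpotent part of $X$ is regular in $\Lie\bL$, so its centralizer in $\bL$ is the product of $Z(\bL)$ and a connected unipotent group \cite[III.3]{SS70}.

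\begin{thebibliography}{GKM06}

\bibitem[AFZ20]{AFZ20}
H.~Abe, N.~Fujita, and H.~Zeng, \emph{Geometry of regular Hessenberg varieties}, Transform. Groups \textbf{25} (2020), 305--333.

\bibitem[BA19]{BA19}
P.~Boixeda Alvarez, \emph{Fixed points and components of equivalued affine Springer fibers}, arXiv:1910.04780.

\bibitem[Bez96]{Be96}
R.~Bezrukavnikov, \emph{The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. \textbf{3} (1996), 185--189.

\bibitem[BH99]{BH99}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol. 319, Springer, 1999.

\bibitem[BR85]{BR85}
P.~Bardsley and R.~W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) \textbf{51} (1985), 295--317.

\bibitem[BT72]{BT72}
F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{41} (1972), 5--251.

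\bibitem[DeB02]{De02}
S.~DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 391--422.

\bibitem[GKM06]{GKM06}
M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006), 130--146.

\bibitem[Hes79]{He79}
W.~H. Hesselink, \emph{Desingularizations of varieties of nullforms}, Invent. Math. \textbf{55} (1979), 141--163.

\bibitem[Jan04]{Ja04}
J.~C. Jantzen, \emph{Nilpotent orbits in representation theory}, Lie theory, Progr. Math., vol. 228, Birkh\"auser, 2004, pp.~1--211.

\bibitem[Kem78]{Ke78}
G.~R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[KL88]{KL88}
D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

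\bibitem[Lus20]{Lu20}
G.~Lusztig, \emph{Remarks on affine Springer fibres}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{15} (2020), 1--7.

\bibitem[Ng{\^o}10]{Ngo10}
B.~C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{111} (2010), 1--169.

\bibitem[Pre18]{Pr18}
M.~Precup, \emph{The Betti numbers of regular Hessenberg varieties are palindromic}, Transform. Groups \textbf{23} (2018), 491--499.

\bibitem[Ric17]{Ri17}
S.~Riche, \emph{Kostant section, universal centralizer, and a modular derived Satake equivalence}, Math. Z. \textbf{286} (2017), 223--261.

\bibitem[Ser79]{Se79}
J.-P. Serre, \emph{Local fields}, Grad. Texts in Math., vol.~67, Springer, 1979.

\bibitem[SS70]{SS70}
T.~A. Springer and R.~Steinberg, \emph{Conjugacy classes}, Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math., vol. 131, Springer, 1970, pp.~167--266.

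\bibitem[Tit79]{Ti79}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math., vol.~33, Part 1, Amer. Math. Soc., 1979, pp.~29--69.

\bibitem[Tsa16]{Ts16}
C.-C. Tsai, \emph{Components of affine Springer fibers}, arXiv:1609.05176.

\bibitem[Yun16]{Yu16}
Z.~Yun, \emph{Lectures on Springer theories and orbital integrals}, arXiv:1602.01451.

\bibitem[Yun26]{Yu26}
Z.~Yun, \emph{Perverse filtration on the cohomology of affine Springer fibers}, arXiv:2606.01507.

\end{thebibliography}

\end{document}
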